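\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
{\large\bf Complete Hopf Hypersurfaces and Tubes over Nonsingular Complex Submanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vspace{0.4cm}
\noindent{\bf Abstract.} We show that every complete immersed $C^2$ Hopf hypersurface in $\C P^n$ with Hopf curvature $\mu\ne0$ covers a tube over a complete nonsingular complex submanifold, with no focal points inside the tube. Nothing is assumed about the rank of the focal map, the self-intersections or the size of the curvature. The same holds in $\C H^n$ for $|\mu|>2$. In $\C P^n$ with $\mu=0$, subquadratic growth of the largest principal curvature forces the hypersurface to be a tube over a projective subspace. In particular, every compact embedded Hopf hypersurface in $\C P^n$ bounds a tubular neighbourhood of a smooth algebraic variety.
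\vspace{0.4cm}\hrule

\section*{Introduction}

Let $\overline M(c)$, $c=\pm1$, be the space $\C P^n$ or $\C H^n$ of holomorphic curvature $4c$, where $n\geqslant2$, and let $J$ be its complex structure. The symbols $\sn,\cs,\ct$ stand for $\sin,\cos,\cot$ if $c=1$ and for $\sinh,\cosh,\coth$ if $c=-1$. A hypersurface is an immersion $\iota\colon M\to\overline M(c)$ of a connected $(2n-1)$-manifold. We denote a unit normal by $\xi$ and its shape operator by $A=-\overline\nabla\xi$, and we put $\Phi_t(p)=\exp(t\xi_p)$.

\begin{definition}
A hypersurface of class $C^2$ is Hopf if $AJ\xi=\mu J\xi$ for some function $\mu$, called the Hopf curvature.
\end{definition}

On a smooth Hopf hypersurface $\mu$ is constant. This is due to Y.~Maeda \cite{Ma} for $c=1$ and to U-H.~Ki and Y.J.~Suh \cite{KS} for $c=-1$.

By a complex submanifold $X$ we mean a connected complex manifold of dimension $0\leqslant k<n$ holomorphically immersed in $\overline M(c)$. Thus $X$ has no singular points. Let $SX$ be its unit normal bundle.

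\begin{definition}
The tube of radius $r$ over $X$ is the map $T_r\colon SX\to\overline M(c)$, $T_r(\zeta)=\exp(r\zeta)$. It is subfocal if $T_s$ is an immersion for all $0<s\leqslant r$. A hypersurface $M$ covers this tube if $\iota=T_r\circ\Psi$ for a covering map $\Psi\colon M\to SX$.
\end{definition}

A tube is subfocal exactly when the shape operators of $X$ satisfy $\|A_\zeta\|<\ct r$ for all $\zeta\in SX$, with $r<\pi/2$ if $c=1$. It is then a Hopf hypersurface, and $\mu=2\ct2r$ for the normal pointing towards $X$ \cite{CR,Mo}.

The basic converse was found by T.E.~Cecil and P.J.~Ryan \cite{CR} in $\C P^n$ and by S.~Montiel \cite{Mo} in $\C H^n$: if $\mu=2\ct 2r$ and {\em the focal map $\Phi_r$ has constant rank}, then $M$ lies locally on a tube over a complex submanifold. See \cite{AP} for a pseudo-Riemannian version, and \cite{Ki,CKO} for a description of Hopf hypersurfaces through twistor spaces.

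A.A.~Borisenko \cite{Bo} replaced the rank condition by global hypotheses. He considered compact orientable Hopf hypersurfaces of class $C^{2n-1}$ with generic self-intersections. He proved that in $\C P^n$ they are tubes over irreducible algebraic varieties, possibly singular, and that in $\C H^n$ they are geodesic hyperspheres.

Here we replace compactness by completeness, lower the regularity to $C^2$ and drop genericity. We also obtain a stronger conclusion: for the right choice of the normal, the focal map automatically has constant rank.

\section{The main results}

By Lemma \ref{L1} below, $\mu$ is constant on Hopf hypersurfaces of class $C^2$ in $\C P^n$. If $\mu\neq0$, the condition $\mu>0$ singles out a global unit normal.

\begin{theorem}\label{T1}
Let $M$ be a complete $C^2$ Hopf hypersurface in $\C P^n$ with $\mu\ne0$. Choose $\xi$ so that $\mu=2\cot2r$ with $0<r<\pi/4$. Then all principal curvatures of $M$ are at most $\cot r$, the map $\Phi_r$ has constant rank, and $M$ covers a subfocal tube of radius $r$ over a complete complex submanifold.
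\end{theorem}

The following examples illustrate the hypotheses.
\begin{enumerate}
\item The choice of the normal matters. For a thin tube over a smooth plane cubic, the focal map of the outward normal has as its image the dual curve, which has nine cusps.
\item Completeness is needed for every $r$. On a small piece of a plane curve around an ordinary inflection point the operators $A_\zeta$ are small, so the tube of radius $\pi/2-r$ is subfocal. For its outward normal $\mu=2\cot2r$, and $\Phi_r$ maps it onto a curve with a cusp.
\item Noncompact examples exist. Let $X$ be a dense leaf of a linear holomorphic foliation by curves of an abelian variety in $\C P^n$ of dimension at least two. Then $X$ is complete and has bounded second fundamental form, so thin tubes over $X$ are complete. Here $X$ is not algebraic.
\end{enumerate}

For the remaining value $\mu=0$ the conclusion is more rigid, but we need a one-sided growth condition.

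\begin{theorem}\label{T2}
Let $M$ be a complete $C^2$ Hopf hypersurface in $\C P^n$ with a unit normal field $\xi$ and with $\mu=0$. Suppose that $M$ is compact or, more generally, that its principal curvatures are bounded from above by $o(\rho^2)$ as the intrinsic distance $\rho$ from a fixed point tends to infinity. Then $M$ is embedded and is the tube of radius $\pi/4$ over a totally geodesic $\C P^k$, $0\leqslant k\leqslant n-1$.
\end{theorem}

We do not know whether the growth condition in Theorem \ref{T2} can be omitted. In the compact case the two theorems give a full classification.

\begin{corollary}
Every compact $C^2$ Hopf hypersurface $M$ in $\C P^n$ covers a subfocal tube of radius $r\leqslant\pi/4$ over a compact complex submanifold $X$, whose image is an irreducible algebraic variety. If $M$ is embedded, then $X$ is an embedded smooth variety, the exponential map embeds its closed normal disc bundle of radius $r$, and $M$ is the boundary of the image.
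\end{corollary}

In $\C H^n$ tubes over complex submanifolds have $|\mu|>2$. We obtain the converse in this whole range.

\begin{theorem}\label{T3}
Let $M$ be a complete $C^2$ Hopf hypersurface in $\C H^n$ with constant Hopf curvature $\mu=2\coth2r$, $r>0$. Then all principal curvatures of $M$ are at most $\coth r$, the map $\Phi_r$ has constant rank, and $M$ covers a subfocal tube of radius $r$ over a complete complex submanifold.
\end{theorem}

The main point is the inequality $A\leqslant\ct r$. We derive it from a maximum principle on a sphere bundle, in the spirit of Hilbert's lemma and of A.~Ros's work on K\"ahler submanifolds \cite{Ro}. The Omori--Yau principle is not available, since the curvature of $M$ is uncontrolled. Instead we use the fact that our differential inequality degenerates to a single direction where the curvature is large. This lets us localize it in a thin neighbourhood of a curve (Lemma \ref{L4}).

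\section{Lemmas}

Put $U=-J\xi$ and $\eta=\la\,\cdot\,,U\ra$. The bundle $H=\ker\eta\subset TM$ is invariant under $J$ and $A$. We write $Y^H$ for the component of $Y$ in $H$, and set
$$
m=\mu/2,\qquad \nu^2=m^2+c,\qquad B=A|_H-m .
$$
When $\nu^2>0$ we take $\nu>0$.

For smooth hypersurfaces identity \eqref{BJB} below is classical \cite{Ma,NR}. The map $G$ in the following proof is the twistor lift of the Gauss map studied in \cite{Ki,CKO}.

\begin{lemma}\label{L1}
Every $C^2$ Hopf hypersurface satisfies
\begin{equation}\label{BJB}
BJB=\nu^2J\quad\text{on }H.
\end{equation}
If $c=1$, then $\mu$ is constant. If $\mu$ is constant and $\nu^2>0$, then the hypersurface is real analytic.
\end{lemma}

\begin{proof}
Give $\C^{n+1}$ the Hermitian form $c|z_0|^2+|z_1|^2+\dots+|z_n|^2$, with real part $\la\,,\ra$. Then $\overline M(c)=\{\la z,z\ra=c\}/S^1$. Lift $\iota$ locally to a $C^2$ map $z$, and identify tangent vectors with their horizontal lifts. The map $\xi$ is of class $C^1$, and for some real $1$-form $\vartheta$ we have
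\begin{equation}\label{lift}
\begin{aligned}
dz(Y)&=Y^H-\eta(Y)\,i\xi+\vartheta(Y)\,iz,\\
d\xi(Y)&=-AY^H+(\mu\eta(Y)+\vartheta(Y))\,i\xi-c\,\eta(Y)\,iz .
\end{aligned}
\end{equation}
Thus $\eta=-\la dz,i\xi\ra$ and $\mu\eta=\la d\xi,i\xi\ra-c\la dz,iz\ra$. Approximating $z$ and $\xi$ in $C^1$ by smooth maps, we find the weak exterior derivatives
$$
d\eta(Y,Z)=\la(JA+AJ)Y^H,Z^H\ra,\qquad d(\mu\eta)(Y,Z)=2\la(AJA-cJ)Y^H,Z^H\ra .
$$
Both are continuous and are annihilated by $U$. Since $\eta$ is of class $C^1$,
$$
0=d(\mu\eta\wedge\eta)=\big(d(\mu\eta)-\mu\,d\eta\big)\wedge\eta .
$$
Contraction with $U$ gives $d(\mu\eta)=\mu\,d\eta$, which is \eqref{BJB}. It also gives $d\mu\wedge\eta=0$, so $Y\mu=0$ weakly for all $C^1$ sections $Y$ of $H$.

Let $c=1$. The form $d\eta$ has no zeros, because $JA+AJ=0$ and \eqref{BJB} would give $A^2=-1$ on $H$. Take a $C^1$ chart in which $U=\partial/\partial u_1$. The continuous, weakly closed forms $d\eta$ and $\mu\,d\eta$ do not contain $du_1$, so their coefficients do not depend on $u_1$. Hence $U\mu=0$ as well, and $\mu$ is constant.

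Now let $\mu$ be constant and $\nu>0$. Put $k_\pm=m\pm\nu$ and $x_\pm=\xi+k_\pm z$. Then $k_+k_-=-c$ and $\la x_\pm,x_\pm\ra=1+ck_\pm^2\ne0$. By \eqref{lift},
$$
dx_\pm(Y)=(\pm\nu-B)Y^H+(\vartheta(Y)+k_\mp\eta(Y))\,ix_\pm .
$$
So the $C^1$ map $G=([x_+],[x_-])$ into $\C P^n\times\C P^n$ has constant rank $2n-2$. Give the second factor the conjugate complex structure. By \eqref{BJB}, replacing $Y\in H$ by $-JBY/\nu$ multiplies $(\pm\nu-B)Y$ by $\pm i$. Therefore the local image $L$ of $G$ is a $C^1$ submanifold with complex tangent spaces, and hence a complex submanifold.

Consider the pairs $(v_+,v_-)$ with $([v_+],[v_-])\in L$ and $\la v_\pm,v_\pm\ra=1+ck^2_\pm$. Modulo the diagonal action of $S^1$ they form a real analytic manifold $N$ of dimension $2n-1$. The immersion $\iota$ is the composition of the $C^1$ map $(x_+,x_-)$ into $N$ with the analytic map $[v_+-v_-]$. So the first map is a local diffeomorphism, and the second parametrizes the hypersurface analytically.
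\end{proof}

From now on $M$ is smooth and $\mu=2\ct2r$, where $r>0$, and $r\leqslant\pi/4$ if $c=1$. Thus
$$
\mu\geqslant0,\qquad \nu=1/\sn2r,\qquad m+\nu=\ct r>\mu .
$$
The next lemma is standard. It follows from \eqref{lift}, since $\Phi_t$ lifts to $z\cs t+\xi\sn t$.

\begin{lemma}[\cite{CR,Mo}]\label{L2}
Identify tangent spaces by parallel transport along normal geodesics. Then
$$
d\Phi_t(Y)=(\cs t-\sn t\,A)Y\quad(Y\in H),\qquad d\Phi_t(U)=\frac{\sn2(r-t)}{\sn2r}\,U .
$$
Let $0<t<r$. On the set where $A<\ct t$, the map $\Phi_t$ is a Hopf hypersurface with Hopf curvature $2\ct2(r-t)$, and an eigenvalue $k$ of $A|_H$ becomes $(k\ct t+c)/(\ct t-k)$. This expression increases with $k$, exceeds $-\ct t$, and equals $\ct(s-t)$ for $k=\ct s$.
\end{lemma}

Let $D$ be the connection on $H$ obtained by orthogonal projection. It preserves the metric and $J$, and for a section $Y$ of $H$ we have
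\begin{equation}\label{D}
\overline\nabla_ZY=D_ZY+\la AZ,Y\ra\xi+\la JAZ,Y\ra J\xi .
\end{equation}
For sections $Y,Z$ of $H$ put $D^2_{Y,Z}=D_YD_Z-D_{D_YZ}$.

\begin{lemma}\label{L3}
Let $e\in H$ be any unit vector. Put
$$
f=JBe,\qquad q=(D_eB)e,\qquad u=\la Be,e\ra,\qquad v=|Be|^2 .
$$
Then $\la(D_ZB)e,e\ra=\la q,Z\ra$ for $Z\in H$, and $(D_fB)f=-\nu^2q$. Moreover,
\begin{equation}\label{id}
\big\la(\nu^2D^2_{e,e}B+D^2_{f,f}B)e,e\big\ra=2\la BJq,Jq\ra+3(v-\nu^2)\big(2\nu^2u+m(v+\nu^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $Y,Z\in H$ we have $\nabla_YU=JAY$, and the Codazzi equation \cite{NR} reads
$$
(\nabla_YA)Z-(\nabla_ZA)Y=-2c\la JY,Z\ra U,\qquad(\nabla_UA)Y-(\nabla_YA)U=cJY .
$$
Hence $\la(D_YB)Z,W\ra$ is totally symmetric on $H$, which proves the first assertion. Using \eqref{BJB} we also get
\begin{equation}\label{DU}
D_UB=(\mu-A)JA+cJ=m(JB-BJ).
\end{equation}

Differentiating \eqref{BJB} gives $(D_ZB)JB=-BJ(D_ZB)$. So $(D_fB)e=(D_eB)f=-BJq$, and $(D_fB)f=BJBJq=-\nu^2q$. A second differentiation gives
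$$
(D^2_{e,e}B)JB+2(D_eB)J(D_eB)+BJ(D^2_{e,e}B)=0 .
$$
Apply this to $f$ and take the inner product with $e$. Since $JBf=-\nu^2e$, the result is
\begin{equation}\label{second}
\nu^2\la(D^2_{e,e}B)e,e\ra+\la(D^2_{e,e}B)f,f\ra=2\la BJq,Jq\ra .
\end{equation}

Let $R$ be the curvature of $D$. For sections of $H$ we have $[Y,Z]=D_YZ-D_ZY-d\eta(Y,Z)U$. Together with the symmetry of $DB$, this yields
\begin{equation}\label{ricci}
\begin{aligned}
\la(D^2_{f,f}B)e,e\ra-\la(D^2_{e,e}B)f,f\ra&=\la(D^2_{f,e}B-D^2_{e,f}B)e,f\ra\\
&=\la[R(f,e),B]e,f\ra-d\eta(f,e)\la(D_UB)e,f\ra .
\end{aligned}
\end{equation}
Put $w=Be$, so that $Ae=w+me$, $Bf=\nu^2Je$ and $Af=J(\nu^2e+mw)$. For $Y\in H$ let
$$
\Pi_Y(Z,W)=\la Z,Y\ra\la W,Y\ra+\la Z,JY\ra\la W,JY\ra .
$$
The Gauss equation for \eqref{D} gives
\begin{align*}
\la R(f,e)Y,JY\ra&=2c\big(u|Y|^2+\Pi_Y(e,w)\big)+2\Pi_Y(w+me,\nu^2e+mw)\\
&=2cu|Y|^2+4\nu^2\Pi_Y(e,w)+2m\big(\Pi_Y(w,w)+\nu^2\Pi_Y(e,e)\big).
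\end{align*}
Use this for $Y=w$ and $Y=e$. As $\Pi_w(e,e)=\Pi_e(w,w)$, we obtain
\begin{align*}
\la[R(f,e),B]e,f\ra&=\la R(f,e)w,Jw\ra-\nu^2\la R(f,e)e,Je\ra\\
&=(v-\nu^2)\big((2c+4\nu^2)u+2m(v+\nu^2)\big).
\end{align*}
Finally, $-d\eta(f,e)=v+\nu^2+2mu$, and $\la(D_UB)e,f\ra=m(v-\nu^2)$ by \eqref{DU}. Since $c+m^2=\nu^2$, the right side of \eqref{ricci} equals $3(v-\nu^2)(2\nu^2u+m(v+\nu^2))$. Adding \eqref{second} proves \eqref{id}.
\end{proof}

If $M$ is compact, then \eqref{id}, applied at a maximum of $\la Be,e\ra$, already shows that $B\leqslant\nu$. The next lemma is a local form of this argument.

\begin{lemma}\label{L4}
For every $\Lambda\geqslant1$ there are constants $\theta\in(0,1/\Lambda)$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Let $M$ be a Hopf hypersurface, not necessarily complete, with $0\leqslant\mu\leqslant\Lambda$ and $\nu\geqslant1/\Lambda$. Suppose that the largest eigenvalue $a$ of $B$ at a point $P$ satisfies $a\geqslant\nu$. Let
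$$
\delta=\theta/a,\qquad\delta\leqslant\ell\leqslant\sqrt\delta,\qquad0<\eps\leqslant1 .
$$
If the closed intrinsic ball of radius $8\ell$ about $P$ is compact and $-\Lambda a\leqslant B\leqslant(1+\eps)a$ on this ball, then
\begin{equation}\label{local}
\Big(1-\frac{\nu^2}{a^2}\Big)(1+\mu a)\leqslant C\Big(\frac{\eps}{\ell^2}+\eps^2a^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_0\in H_P$ be a unit vector with $Be_0=ae_0$, and let $\xi_0=\xi(P)$. Take normal coordinates $y_1,\dots,y_{2n}$ of $\overline M(c)$ at $\iota(P)$ with $\partial_1=Je_0$ and $\partial_{2n}=\xi_0$ at the origin. Identify vectors with their columns of components. We have $\ell\leqslant\sqrt{\theta\Lambda}$. So for small $\theta$ the ball is mapped into the chart, and there the metric and $J$ differ from their values at the origin by $O(\ell)$.

On the unit sphere bundle of $H$ consider the map $\Theta(p,e)=(y(p),e,\xi(p))\in\R^{6n}$ and the function
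$$
\varphi=\frac{y_2^2+\dots+y_{2n}^2}{\delta^2}+\frac{y_1^2+|e-e_0|^2+|\xi-\xi_0|^2}{\ell^2},
$$
where the norms are Euclidean. Let $\Omega$ be the component containing $(P,e_0)$ of the set
$$
\{(p,e):\ \dist(P,p)<5\ell,\ \varphi<1\}.
$$

{\em Step 1. For small $\theta$, the set $\overline\Omega$ is compact and $\varphi=1$ on $\partial\Omega$.}
Let
$$
W=\{p:\ \dist(P,p)<8\ell,\ |\xi-\xi_0|<1/4\},\qquad\pi=(y_1,\dots,y_{2n-1})\colon W\to\R^{2n-1}.
$$
For small $\theta$ we have $|d\pi(Y)|\geqslant|Y|/2$, so $\pi$ is a local diffeomorphism.

Given $(p,e)\in\Omega$, lift the segment from $\pi(p)$ to $(y_1(p),0,\dots,0)$, starting at $p$. Any partial lift has length at most $2\delta$, so it stays within distance $7\ell$ of $P$. Since $|A|\leqslant C_0a$, along the lift we have $|\xi-\xi_0|\leqslant\ell+C_1\theta$, where $C_0,C_1$ do not depend on $\theta$. Fix $\theta$ so small that this bound is at most $1/8$. Then the lift stays in a compact subset of $W$, and so it exists over the whole segment. Its endpoint $\hat p$ depends continuously on $p$, and $\hat P=P$.

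As $\Omega$ is connected, all the points $\hat p$ lie in the component through $P$ of the one-dimensional manifold $W\cap\{y_2=\dots=y_{2n-1}=0\}$. On this component $y_1$ has no critical points. So the component is an arc on which $y_1$ is monotone, and its part from $P$ to $\hat p$ has length at most $2|y_1(p)|\leqslant2\ell$. Hence $\dist(P,p)\leqslant2\ell+2\delta\leqslant4\ell$, and the claim follows.

From here on $C$ denotes various constants depending only on $n$ and $\Lambda$.

{\em Step 2. A maximum point.}
The function $F=\la Be,e\ra-\eps a\varphi$ equals $a$ at $(P,e_0)$ and is at most $a$ on $\partial\Omega$. So it attains its maximum over $\overline\Omega$ at a point $(p,e)\in\Omega$. We use the notation of Lemma \ref{L3} at this point. Then $u\geqslant a$ and $v\geqslant a^2$. The operator $T=(1+\eps)a-B$ satisfies $0\leqslant T\leqslant Ca$ and $\la Te,e\ra\leqslant\eps a$. Hence $|Te|^2\leqslant C\eps a^2$, and
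\begin{equation}\label{near}
|a^{-1}Be-e|\leqslant C\sqrt\eps .
\end{equation}

For $Z\in H_p$ take the curve through $p$ whose velocity is a $D$-parallel section of $H$ with initial value $Z$. Denote this velocity by $Z$ too, and transport $e$ along the curve by $D$. Primes will denote derivatives along the curve. By \eqref{D} and $\overline\nabla_Z\xi=-AZ$, the identity
\begin{equation}\label{Theta}
\Theta'=\mathsf P(\Theta)Z+\mathsf Q(\Theta)BZ
\end{equation}
holds along the curve. The matrices $\mathsf P,\mathsf Q$ are smooth functions of $\Theta$, built from $m$ and from the metric, complex structure and Christoffel symbols of $\overline M(c)$. They and their first derivatives are bounded by $C$.

{\em Step 3. First derivatives.}
As a function on $\R^{6n}$, $\varphi$ has gradient of length at most $2/\delta\leqslant Ca$ where $\varphi<1$. The condition $F'=0$ says that $\la q,Z\ra=\eps a\varphi'$ for all $Z\in H_p$. By \eqref{Theta} it follows that
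$$
q=q_1+Bq_2,\qquad q_1,q_2\in H_p,\qquad|q_1|+|q_2|\leqslant C\eps a^2 .
$$
By \eqref{BJB},
$$
\la BJq,Jq\ra=\la BJq_1,Jq_1\ra+2\nu^2\la q_1,q_2\ra+\nu^2\la Bq_2,q_2\ra .
$$
Therefore
\begin{equation}\label{q}
|q|\leqslant C\eps a^3,\qquad|\la BJq,Jq\ra|\leqslant C\eps^2a^5 .
\end{equation}

{\em Step 4. Second derivatives.}
Let $Z$ be one of the vectors $Z_1=\nu e/a$ and $Z_2=f/a$. Since $Bf=\nu^2Je$, in both cases $|Z|+|BZ|\leqslant C$ at $p$. In particular $|\Theta'|\leqslant C$. By Lemma \ref{L3} and \eqref{q},
$$
|D_Z(BZ)|=\nu^2|q|/a^2\leqslant C\eps a .
$$
So \eqref{D} gives $|Z'|\leqslant C$ and $|(BZ)'|\leqslant C(1+\eps a)$ at $p$. Differentiating \eqref{Theta}, we get $|\Theta''|\leqslant C(1+\eps a)$.

Let $Z^\perp$ consist of the components of $Z$ with indices $2,\dots,2n$. We have $|Z_1|\leqslant C/a\leqslant C\ell$. By \eqref{near} and $|e-e_0|<\ell$, we also have $|Z_2-\partial_1|\leqslant C(\sqrt\eps+\ell)$. In both cases $|Z^\perp|^2\leqslant C(\eps+\ell^2)$. Since $a\ell^2\leqslant1$, it follows that
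\begin{align*}
\varphi''&\leqslant\frac2\delta|\Theta''|+\frac2{\delta^2}|Z^\perp|^2+\frac2{\ell^2}|\Theta'|^2\\
&\leqslant C\big(a+\eps a^2+a^2\ell^2+\ell^{-2}\big)\leqslant C\big(\ell^{-2}+\eps a^2\big).
\end{align*}

The condition $F''\leqslant0$ says that $\la(D^2_{Z,Z}B)e,e\ra\leqslant\eps a\varphi''$. Add these inequalities for $Z_1$ and $Z_2$. Using \eqref{id}, \eqref{q}, $u\geqslant a$, $v\geqslant a^2\geqslant\nu^2$ and $m\geqslant0$, we obtain
$$
3\Big(1-\frac{\nu^2}{a^2}\Big)(2\nu^2a+ma^2)-C\eps^2a^3\leqslant C\eps a\big(\ell^{-2}+\eps a^2\big).
$$
Division by $a$ gives \eqref{local}.
\end{proof}

To apply Lemma \ref{L4} we choose a point as in Ekeland's variational principle \cite{Ek}. We then pass to a parallel hypersurface, on which the curvature is bounded from both sides. Parallel hypersurfaces were used to restrict the principal curvatures of complete Euclidean hypersurfaces by B.~Smyth and F.~Xavier \cite{SX}.

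\begin{lemma}\label{L5}
Let $M$ be complete. Suppose that $\mu>0$, or that $\mu=0$ and the growth condition of Theorem \ref{T2} holds. Then $A\leqslant\ct r$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the largest eigenvalue of $A|_H$. Define a continuous function $\tau\colon M\to(0,r]$ by $\ct\tau=\max(\kappa,\ct r)$. Suppose that $\tau_0=\tau(p_0)<r$ at some point $p_0$. Put
$$
g=\tau^{1/4},\ \ \beta=\tfrac34\quad\text{if }\mu>0;\qquad\quad g=-\tau^{-1/2},\ \ \beta=\tfrac12\quad\text{if }\mu=0 .
$$
Let $\lambda>0$. In both cases the function $g+\lambda\dist(p_0,\cdot)$ has compact sublevel sets. So it has a minimum point $P$, and
\begin{equation}\label{ekeland}
\tau(P)\leqslant\tau_0,\qquad g(p)\geqslant g(P)-\lambda\dist(P,p)\quad\text{for all }p\in M .
\end{equation}
In the rest of the proof, constants may depend on $n,r,\tau_0$, but not on $\lambda$ or $P$.

Put
$$
t=\tau(P)/2,\qquad\mu_t=2\ct2(r-t),\qquad\nu_t=1/\sn2(r-t),\qquad a=\ct t-\mu_t/2 .
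$$
Since $0<t\leqslant\tau_0/2<r/2$, we have $\mu\leqslant\mu_t\leqslant2\ct r$ and $\nu\leqslant\nu_t\leqslant1/\sn r$. Also
$$
a-\nu_t=\ct t-\ct(r-t)\geqslant\ct(\tau_0/2)-\ct(r/2)>0 .
$$
Consequently
\begin{equation}\label{a}
1-\nu_t^2/a^2\geqslant1/C,\qquad1/C\leqslant at\leqslant C .
\end{equation}
Fix $\Lambda\geqslant1$, depending only on $r$, such that $\mu_t\leqslant\Lambda$, $\nu_t\geqslant1/\Lambda$ and $a+\mu_t\leqslant\Lambda a$. Take $\theta$ from Lemma \ref{L4} and put $\ell=(\theta/a)^\beta$. Then $t^\beta/C\leqslant\ell\leqslant Ct^\beta$.

By Lemma \ref{L2}, wherever $\tau\geqslant3t/2$ we have
$$
|d\Phi_t(Y)|\geqslant\min\Big\{\frac{\sn(t/2)}{\sn(3t/2)},\frac{\sn r}{\sn2r}\Big\}\,|Y|\geqslant\gamma|Y| ,
$$
with $\gamma>0$ depending only on $r$. Let $V$ be the open ball in $M$ of radius $9\ell/\gamma$ about $P$. By \eqref{ekeland} we have $\tau\geqslant(2-h)t$ on $V$, where
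$$
h=C\lambda t^{1/2}\quad\text{if }\mu>0,\qquad\quad h=C\lambda t\quad\text{if }\mu=0 .
$$
For small $\lambda$ we have $h\leqslant1/2$. Then $\Phi_t|_V$ is a Hopf hypersurface with Hopf curvature $\mu_t$. Its closed ball of radius $8\ell$ about $P$ lies in the closed ball of $M$ of radius $8\ell/\gamma$, and so is compact. By Lemma \ref{L2}, its operator $B_t$ has largest eigenvalue $a$ at $P$, and on $V$
$$
-\Lambda a\leqslant-\ct t-\mu_t/2\leqslant B_t\leqslant\ct\big((1-h)t\big)-\mu_t/2\leqslant(1+\eps)a,\qquad\eps=Ch .
$$
For small $\lambda$ we have $\eps\leqslant1$, so Lemma \ref{L4} applies. Together with \eqref{a} it gives
$$
\frac\mu t\leqslant C\,\frac{\lambda+\lambda^2}t\quad\text{if }\mu>0,\qquad\quad1\leqslant C(\lambda+\lambda^2)\quad\text{if }\mu=0 .
$$
Both inequalities fail for small $\lambda$. Hence $\tau\equiv r$.
\end{proof}

The last lemma is a version, for complete immersed hypersurfaces, of the focal set construction of \cite{CR,Mo}.

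\begin{lemma}\label{L6}
If $M$ is complete and $A\leqslant\ct r$, then $\Phi_r$ has constant rank and $M$ covers a subfocal tube of radius $r$ over a complete complex submanifold.
\end{lemma}

\begin{proof}
We have $B\leqslant\nu$. By \eqref{BJB} the operator $B$ is invertible, and $BY=bY$ implies $BJY=(\nu^2/b)JY$. So every positive eigenvalue of $B$ equals $\nu$. Thus $H=H_+\oplus H_-$, where $H_\pm$ are smooth $J$-invariant subbundles, $B=\nu$ on $H_+$, and $B<0$ on $H_-$. Let $k$ be the complex rank of $H_-$.

By Lemma \ref{L2}, $d\Phi_r$ vanishes on $U$ and equals $\sn r\,(\nu-B)$ on $H$. So it has constant rank $2k$, its image is the parallel translate of $H_-$, and
\begin{equation}\label{expand}
|d\Phi_r(Y)|\geqslant\nu\sn r\,|Y|\quad\text{for }Y\in H_- .
\end{equation}
Thus $\Phi_r$ maps a neighbourhood of each point $p$ submersively onto an embedded complex submanifold of dimension $k$. Let $\sigma(p)$ be the germ of this submanifold at $\Phi_r(p)$.

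The germs of $k$-dimensional complex submanifolds of $\overline M(c)$ form a complex manifold, whose charts are given by the submanifolds themselves. It is Hausdorff by the identity theorem, and the base point map immerses it in $\overline M(c)$. The map $\sigma$ is a submersion onto a connected open subset $X$ of this manifold.

Define $\Psi\colon M\to SX$ by
$$
\Psi(p)=\Big(\sigma(p),\,-\frac{\partial}{\partial t}\Big|_{t=r}\Phi_t(p)\Big).
$$
Then $T_s\circ\Psi=\Phi_{r-s}$. In particular $T_r\circ\Psi=\iota$, so $\Psi$ is a local diffeomorphism.

Let $x\in X$. A component of $\sigma^{-1}(x)$ is a closed submanifold of $M$, and so is complete. The map $T_r$ embeds the normal sphere $S_xX$, and for the induced metric $\Psi$ is a local isometry from this component to $S_xX$. It is therefore onto $S_xX$. Hence $\Psi$ is surjective.

For $0<s\leqslant r$ the map $\Phi_{r-s}$ is an immersion by Lemma \ref{L2}. So $T_s$ is an immersion, and the tube is subfocal. For the metric induced by $T_r$, the map $\Psi$ is a local isometry defined on a complete manifold. Hence it is a covering.

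Finally, by \eqref{expand} a lift of a geodesic $[0,l)\to X$, $l<\infty$, tangent to $H_-$ has bounded speed. As $M$ is complete, such a lift exists on all of $[0,l)$ and converges at $l$. So the geodesic extends, and $X$ is complete.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L1} the hypersurface is real analytic. Since $\mu>0$, Lemma \ref{L5} gives $A\leqslant\cot r$. The remaining assertions follow from Lemma \ref{L6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemmas \ref{L1}, \ref{L5} and \ref{L6}, $M$ covers a subfocal tube of radius $\pi/4$ over a complete complex submanifold $X$. Thus $\|A_\zeta\|<1$ for all $\zeta\in SX$. If $\dim X>0$, the Gauss equation shows that the holomorphic sectional curvature of $X$ at a unit vector $Y$ is $4-2|\mathrm{II}(Y,Y)|^2>2$.

A complete K\"ahler manifold whose holomorphic sectional curvature has a positive lower bound is compact, by Y.~Tsukamoto \cite{Ts}. A compact K\"ahler submanifold immersed in $\C P^n$ whose holomorphic sectional curvature exceeds half that of $\C P^n$ is totally geodesic, by Ros \cite{Ro}. So $X=\C P^k$.

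The tube of radius $\pi/4$ over $\C P^k$ is embedded. It is also simply connected: it is an $S^{2(n-k)-1}$-bundle over $\C P^k$, and for $k=n-1$ it is a geodesic hypersphere. Hence the covering is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of the Corollary]
If $\mu=0$, apply Theorem \ref{T2} to $M$, or to its two-sided double cover if $M$ is one-sided. The theorem gives an embedding, so the one-sided case does not occur. If $\mu\ne0$, apply Theorem \ref{T1}. In both cases $\iota=T_r\circ\Psi$ for a subfocal tube with $r\leqslant\pi/4$. The manifold $X$ is a continuous image of $M$, so it is compact. As it is connected, its image is an irreducible algebraic variety by the theorems of Remmert and Chow.

Let $M$ be embedded. Then $\Psi$ is injective, so it identifies $M$ with the boundary of the closed normal disc bundle $E$ of radius $r$ over $X$. Since the tube is subfocal, $\exp\colon E\to\C P^n$ is an immersion. The hypersurface $M$ divides $\C P^n$ into two domains. Let $E'$ be the closure of the one for which $\xi$ is the outward normal. Glue $E$ to $E'$ along $M$. The result is a closed connected manifold, and $\exp$ together with the inclusion of $E'$ maps it to $\C P^n$ by a local homeomorphism. This map is a covering, and it is bijective because $\C P^n$ is simply connected. Thus $\exp$ embeds $E$, and in particular it embeds $X$.
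\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\nu^2=\coth^22r-1>0$, so the hypersurface is real analytic by Lemma \ref{L1}. Since $\mu>0$, Lemma \ref{L5} with $c=-1$ gives $A\leqslant\coth r$. Lemma \ref{L6} completes the proof.
\end{proof}

\end{document}
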